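\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, mathtools}
\usepackage{array}
\usepackage{float}
\usepackage{hyperref}

\title{The unfair quantum Prisoner's Dilemma\\ and its optimal miracle move}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly what quantum Alice can guarantee against classical Bob in the Prisoner's Dilemma of Eisert, Wilkens and Lewenstein, for all pay-offs, all degrees of entanglement and arbitrary quantum operations. Bordg and He showed that Bob can draw against the {\em miracle move}. We show that a real rotation draws against any given unitary move, and that up to $\gamma=\pi/4$ defection at least draws against every mixture of unitary moves. By contrast, as soon as $\gamma>0$ Alice has an operation that outscores every classical strategy. We give her optimal lead in closed form, and for weak entanglement it is attained by amplitude damping. With the standard pay-offs, no mixture of unitary moves is optimal at any $0<\gamma<\pi/2$. The same values hold in the iterated game.
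\end{abstract}

Quantum game theory goes back to Meyer \cite{Meyer} and to Eisert, Wilkens and Lewenstein \cite{EWL}. The latter quantized the Prisoner's Dilemma with the moves
\[
\hat U(\theta,\phi)=
\begin{pmatrix}
e^{i\phi}\cos(\theta/2) & \sin(\theta/2)\\
-\sin(\theta/2) & e^{-i\phi}\cos(\theta/2)
\end{pmatrix},\qquad \theta\in[0,\pi],\ \phi\in[0,\tfrac\pi2],
\]
a restriction criticized in \cite{BH01}. In their unfair game Bob must keep $\phi=0$, and they claimed that at maximal entanglement $\gamma=\pi/2$ the miracle move $\hat M=\hat U(\pi/2,\pi/2)$ secures Alice the reward $3$. Bordg and He \cite{BordgHe} (see also \cite{BLH}) refuted this: the reply $\hat E=\hat U(\pi/2,0)$ forces a draw.

The current arXiv version of \cite{EWL} has the opposite sign in the entangling gate, and for that sign $\hat U(\pi/2,\pi/2)$ does secure $3$ against $\theta\in[0,\pi]$. For partial entanglement, \cite{EWL} plots Alice's guaranteed pay-off in the 2-parameter scheme and finds that she should abandon defection only when $\sin^2\gamma>1/5$. Flitney and Abbott \cite{FA} give such thresholds for general pay-offs by comparing fixed $SU(2)$ moves with classical ones. In these analyses Alice's move is unitary. Eisert and Wilkens \cite{EW} allowed general operations, but in the fair and maximally entangled game. To our knowledge, Alice's optimum over all operations has not been determined.

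We determine it in the Theorem below. The answer is simplest for Alice's {\em lead} $\$_A-\$_B$. If $T$ is the temptation and $S$ the sucker's pay-off, the largest lead she can guarantee is
\begin{equation}\label{lead}
L(\gamma)=\frac{T-S}{2}\times
\begin{cases}
\sec\gamma-1 & \text{if } \cos\gamma\geq\frac{\sqrt5-1}{2},\\[3pt]
\sqrt{1-\cot^2\gamma} & \text{if } \cos\gamma\leq\frac{\sqrt5-1}{2},
\end{cases}
\end{equation}
whereas the best mixture of unitary moves guarantees only
\begin{equation}\label{leadu}
L_u(\gamma)=\frac{T-S}{2}\,\max(0,\,1-\cot^2\gamma).
\end{equation}
For instance, at $\gamma=\pi/4$ with $T=5$ and $S=0$, unitary Alice can be held to a draw, while a non-unitary move keeps her ahead by $\frac52(\sqrt2-1)>1$ against every classical strategy.

\medskip
We use the conventions of \cite{BordgHe}. Alice receives $R,S,T,P$ for the outcomes $CC,CD,DC,DD$ and Bob receives $R,T,S,P$. We assume $T>R\geq P>S$, and the standard values are $(T,R,P,S)=(5,3,1,0)$. Put
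\[
\hat C=\hat U(0,0),\quad \hat D=\hat U(\pi,0),\quad \hat Q=\hat U(0,\tfrac\pi2),\quad \hat X=\hat D\hat Q,\quad \hat J=e^{i\gamma\hat D\otimes\hat D/2},
\]
and $k=\cos\gamma$, $s=\sin\gamma$, $x=s^2$, where $0\leq\gamma\leq\pi/2$. The players act on $\hat J|CC\rangle$, then $\hat J^\dagger$ is applied and both qubits are measured. A {\em classical strategy} of Bob is any mixture of rotations $\hat U(\theta,0)=u\hat C+w\hat D$, where $u=\cos(\theta/2)$, $w=\sin(\theta/2)$ and $\theta$ is real. A {\em coin} is a mixture of $\hat C$ and $\hat D$.

Every $2\times2$ matrix can be written
\[
\hat K=a\hat C+b\hat D+c\hat Q+d\hat X=
\begin{pmatrix} a+ic & b-id\\ -b-id & a-ic\end{pmatrix},
\]
and $SU(2)$ corresponds to real unit vectors $(a,b,c,d)$. Bob's rotation commutes with $\hat J$, and so do $\hat C\otimes 1$ and $\hat D\otimes1$. The operators $\hat Q\otimes1$ and $\hat X\otimes 1$ anticommute with $\hat D\otimes\hat D$, and $\hat J^2|CC\rangle=k|CC\rangle+is|DD\rangle$. Hence $\hat J^\dagger(\hat K\otimes\hat U(\theta,0))\hat J|CC\rangle$ has the amplitudes
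\begin{equation}\label{amp}
\begin{aligned}
CC&:\ \ u(a+ikc)+wsd, &\qquad CD&:\ -w(a+ikc)+usd,\\
DC&:\ -u(b+ikd)+wsc, & DD&:\ \ w(b+ikd)+usc.
\end{aligned}
\end{equation}
For $\hat M=(\hat D+\hat Q)/\sqrt2$ and $\gamma=\pi/2$ this gives $\$_A=3-2\sin\theta$, as in \cite{BordgHe}. Changing the sign in $\hat J$ replaces $s$ by $-s$, which affects the probabilities in the same way as replacing $\theta$ by $-\theta$. So the guarantees computed below do not depend on this sign.

\medskip
We start with a single unitary move. {\em For every $\gamma$ and every unitary move of Alice, some rotation of Bob gives $\$_A=\$_B$. If her move is in the 2-parameter scheme, he can take $\theta\in[0,\pi]$.}

Indeed, $\$_A-\$_B=(T-S)(\Pr(DC)-\Pr(CD))$. For real $a,b,c,d$ and $\varepsilon=s^2-k^2$, equation \eqref{amp} gives
\[
\Pr(DC)-\Pr(CD)=(b^2-\varepsilon d^2)\,u^2-2s(bc-ad)\,uw+(\varepsilon c^2-a^2)\,w^2 .
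\]
The determinant of this quadratic form in $(u,w)$ is
\[
-k^2(bc-ad)^2-(ab-\varepsilon cd)^2\leq0,
\]
so the form vanishes on some unit vector. In the 2-parameter scheme $d=0$ and $b,c\geq0$. The form is then $b^2\geq0$ at $\theta=0$. It is at most $0$ at an angle $\theta\in[0,\pi]$ with $ub=wsc$, because $\Pr(DC)=0$ there. So it vanishes in $[0,\pi]$. The draw found in \cite{BordgHe} is therefore not peculiar to $\hat M$ or to maximal entanglement.

\medskip
Now let Alice's move be any completely positive trace-preserving map, with Kraus operators $\hat K_j$. Collect their coefficients into complex vectors $a=(a_j)$, $b=(b_j)$, $c=(c_j)$, $d=(d_j)$. The {\em profile} of the move is the distribution of $CC,CD,DC,DD$ when Bob plays $\hat C$, namely
\begin{equation}\label{profile}
p=(p_1,p_2,p_3,p_4)=\big(\|a+ikc\|^2,\ x\|d\|^2,\ \|b+ikd\|^2,\ x\|c\|^2\big).
\end{equation}
When Bob plays $\hat D$ the distribution is $\tilde p=(p_2,p_1,p_4,p_3)$. Alice's pay-offs in these two cases are
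\[
f_C(p)=Rp_1+Sp_2+Tp_3+Pp_4,\qquad f_D(p)=Sp_1+Rp_2+Pp_3+Tp_4 .
\]
In general a rotation is not equivalent to a coin, a point stressed in \cite{Fr}. Call a move {\em flat} if each of its Kraus operators is diagonal ($b_j=d_j=0$) or antidiagonal ($a_j=c_j=0$). By \eqref{amp}, a flat move gives the distribution $u^2p+w^2\tilde p$ against $\hat U(\theta,0)$. So a flat move guarantees $\min(f_C(p),f_D(p))$, and no move with the same profile guarantees more.

\medskip
Consider first mixtures of moves from the 3-parameter scheme $SU(2)$. By \eqref{profile}, a unitary move has the same profile as the flat move that plays $\hat C,\hat D,\hat Q,\hat X$ with probabilities $a^2,b^2,c^2,d^2$. In particular, for $\gamma<\pi/2$ every mixture of unitary moves satisfies
\begin{equation}\label{unitary}
p_4\leq p_1\tan^2\gamma .
\end{equation}
Moreover, Alice's guarantee is the value of a finite game, whose matrix for the standard pay-offs is the following.

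\begin{table}[H]
\centering
\setlength{\extrarowheight}{2pt}
\begin{tabular}{cc|c|c|}
 & \multicolumn{1}{c}{} & \multicolumn{2}{c}{Bob}\\
 & \multicolumn{1}{c}{} & \multicolumn{1}{c}{$\hat C$} & \multicolumn{1}{c}{$\hat D$}\\ \cline{3-4}
 & $\hat C$ & $(3,3)$ & $(0,5)$\\ \cline{3-4}
Alice & $\hat D$ & $(5,0)$ & $(1,1)$\\ \cline{3-4}
 & $\hat Q$ & $(3-2x,\,3-2x)$ & $(5x,\,5-5x)$\\ \cline{3-4}
 & $\hat X$ & $(5-5x,\,5x)$ & $(1+2x,\,1+2x)$\\ \cline{3-4}
\end{tabular}
\end{table}

Her guaranteed pay-off is
\[
V_u=\max(1+2x,\,5x)\quad (x\leq\tfrac37),\qquad V_u=\frac{27x-3}{7x+1}\quad(x\geq\tfrac37).
\]
In the first range, the better of $\hat X$ and $\hat Q$ forms a saddle point with Bob's $\hat D$. In the second, Alice mixes $\hat D$ and $\hat Q$ in the ratio $(7x-3):4$, and Bob mixes $\hat C$ and $\hat D$ in the ratio $(5x-1):(2+2x)$. So the threshold $x=1/5$ already disappears once $\hat X$ is available. (The pay-off $1+2x$ also occurs in the equilibria of the fair game found by Du {\em et al.} \cite{Du}.)

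For arbitrary pay-offs, the leads in the four rows are $T-S$ times $(0,-1)$, $(1,0)$, $(0,2x-1)$ and $(1-2x,0)$. If $x\leq1/2$, mutual defection is a saddle point of value $0$. If $x>1/2$, the row $\hat D$ dominates $\hat C$ and $\hat X$, and the remaining diagonal game has value $(T-S)(2x-1)/(2x)$. This proves \eqref{leadu}.

\medskip
General operations reach further. Put $G(p)=\sqrt{p_1p_4}+\sqrt{p_2p_3}$. {\em A probability vector $p$ is the profile of some move if and only if
\begin{equation}\label{body}
(p_2+p_4)\cos\gamma\ \leq\ G(p)\sin\gamma ,
\end{equation}
and it is then the profile of a flat move with two Kraus operators.}

To see this, note that the diagonal entries of $\sum_j\hat K_j^\dagger\hat K_j$ both equal $1$ exactly when
\begin{equation}\label{tp}
\|a\|^2+\|b\|^2+\|c\|^2+\|d\|^2=1,\qquad \mathrm{Re}\big(\langle a,ic\rangle+\langle b,id\rangle\big)=0 .
\end{equation}
The second equation and the Cauchy--Schwarz inequality give
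\[
k(p_2+p_4)=s\,\mathrm{Re}\big(\langle a+ikc,\,isc\rangle+\langle b+ikd,\,isd\rangle\big)\leq s\,G(p).
\]
Conversely, assume \eqref{body}. If $\gamma=0$, a mixture of $\hat C$ and $\hat D$ has profile $p$. Otherwise choose $\omega$ with $sG(p)\cos\omega=k(p_2+p_4)$ and take
\begin{equation}\label{kraus}
\begin{aligned}
\hat K_1&=a\hat C+c\hat Q, & c&=\sqrt{p_4}/s, & a&=i\big(e^{i\omega}\sqrt{p_1}-kc\big),\\
\hat K_2&=b\hat D+d\hat X, & d&=\sqrt{p_2}/s, & b&=i\big(e^{i\omega}\sqrt{p_3}-kd\big).
\end{aligned}
\end{equation}
Then \eqref{profile} holds, and the choice of $\omega$ gives the second equation of \eqref{tp}. The first equation follows from the second and $\sum_i p_i=1$. Since $\hat K_1^\dagger\hat K_1+\hat K_2^\dagger\hat K_2$ is diagonal, it is the identity. (Pairs of a diagonal and an antidiagonal Kraus operator are familiar from the description of extreme qubit channels in \cite{RSW}.)

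Consequently, the largest pay-off that Alice can guarantee is
\[
V(\gamma)=\max\{\min(f_C(p),f_D(p)) : p\text{ satisfies }\eqref{body}\},
\]
and it would be the same if Bob were restricted to $\theta\in[0,\pi]$ or to coins. At the endpoints $V(0)=P$ and $V(\pi/2)=(T+P)/2$.

\medskip
To solve this problem in between, put
\[
m_1=\frac{R+S}2,\quad h_1=\frac{R-S}2,\quad m_2=\frac{T+P}2,\quad h_2=\frac{T-P}2,
\]
and $m=m_2-m_1$, $h=h_2-h_1$, $H=h_1+h_2$. Then $h_1,h_2>0$ and $|h|<m$, because $m+h=T-R$ and $m-h=P-S$. Let
\[
v_0=\frac{RT-PS}{2H}=m_1+\frac{mh_1}{H}=m_2-\frac{mh_2}{H}.
\]
For $P<v<m_2$ let $y_0=(m_2-v)/h_2\in(0,1)$, and for $y_0\leq y\leq1$ define
\begin{align*}
\alpha&=v-m_1+h_1y, & q_2(y)&=m(m_2-v)-hh_2y^2,\\
\beta&=v-m_2+h_2y, & q_4(y)&=m(v-m_1)+hh_1y^2,\\
N&=mh_2-h(m_2-v), & F(v,y)&=\frac{(m^2-h^2y^2)\,\alpha\beta}{y^2N^2}.
\end{align*}
Here $N>0$, and $\alpha>\beta>0$ for $y>y_0$. Finally, set
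\[
\tau(v)=
\begin{cases}
(v-P)/(R-v) & \text{(i) \ if } v\leq v_0 \text{ and } q_4(1)\leq0,\\[2pt]
(v-S)/(T-v) & \text{(ii) \,if } v\leq v_0 \text{ and } q_2(1)\leq0,\\[2pt]
\max_{y_0\leq y\leq1}F(v,y) & \text{(iii) otherwise.}
\end{cases}
\]
Cases (i) and (ii) exclude each other, since $q_2(1)+q_4(1)=m^2-h^2>0$.

\medskip
\noindent{\bf Theorem.} {\em For $0<\gamma<\pi/2$, Alice's guaranteed pay-off $V(\gamma)$ is the unique $v\in(P,\frac{T+P}2)$ with $\tau(v)=\tan^2\gamma$. The move $\hat X$ is optimal in case {\rm(i)} and the move $\hat Q$ in case {\rm(ii)}. In case {\rm(iii)} the optimal profile is unique, it is given by \eqref{opt} below, and no mixture of unitary moves is optimal.}

\medskip
\noindent{\em Proof.} Fix $v\in(P,m_2)$ and write $\tau=\tau(v)$. If Bob's coin shows $\hat D$ with probability $(1+y)/2$, Alice receives $W\cdot p$, where
\[
W=(m_1-h_1y,\ m_1+h_1y,\ m_2-h_2y,\ m_2+h_2y).
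\]
Thus $\alpha=v-W_1$ and $\beta=v-W_3$. Suppose that $y\in(y_0,1]$ and $\mu>0$ satisfy
\begin{equation}\label{cert}
\mu^2\tau\leq\alpha\,(2\mu+v-W_4),\qquad \mu^2\tau\leq\beta\,(2\mu+v-W_2).
\end{equation}
Then, by the inequality of arithmetic and geometric means, every probability vector $p$ satisfies
\begin{equation}\label{chain}
\begin{aligned}
v-W\cdot p&\geq \alpha p_1+\frac{\mu^2\tau}{\alpha}p_4+\beta p_3+\frac{\mu^2\tau}{\beta}p_2-2\mu(p_2+p_4)\\
&\geq 2\mu\big(\sqrt\tau\,G(p)-p_2-p_4\big).
\end{aligned}
\end{equation}
By \eqref{body}, this coin holds Alice to at most $v$ when $\tan^2\gamma\leq\tau$. When $\tan^2\gamma<\tau$ it holds her to less than $v$. Indeed, either $G(p)>0$ and the last expression is positive, or $p_2=p_4=0$ and $v-W\cdot p\geq\beta>0$.

In each of the three cases we shall find a solution of \eqref{cert} and a probability vector $p^*$ with
\begin{equation}\label{primal}
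p_2^*+p_4^*=\sqrt\tau\,G(p^*)>0,\qquad \min(f_C(p^*),f_D(p^*))\geq v .
\end{equation}
Together they show that $V(\gamma)=v$ when $\tan^2\gamma=\tau(v)$.

In cases (i) and (ii) take $y=1$, so that $W=(S,R,P,T)$. In case (i) we have $v<R$, because $2H(v_0-P)=(R-P)(T-P)$ forces $R>P$, and $2H(R-v_0)=(R-P)(R-S)$. With $\mu=R-v$, the second inequality of \eqref{cert} is an equality and the first holds with slack $-2q_4(1)\geq0$. Let $p^*=(0,x,1-x,0)$ be the profile of $\hat X$ at $x=(v-P)/(R-P)$, that is, at $\tan^2\gamma=\tau$. Then $f_D(p^*)=v$, and $f_C(p^*)=T-x(T-S)\geq v$ because $v\leq v_0$.

In case (ii), with $\mu=T-v$, the first inequality of \eqref{cert} is an equality and the second holds with slack $-2q_2(1)\geq0$. Let $p^*=(1-x,0,0,x)$ be the profile of $\hat Q$ at $x=(v-S)/(T-S)$. Then $f_D(p^*)=v$, and $f_C(p^*)=R-x(R-P)\geq v$ because $v\leq v_0$.

In case (iii) let $y$ maximize $F(v,\cdot)$. Since $F(v,y_0)=0$, we have $y>y_0$. Write $m_\pm=m\pm hy>0$, $q_2=q_2(y)$ and $q_4=q_4(y)$. The first-order conditions are
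\begin{equation}\label{foc}
\Delta\coloneqq\frac{\partial\log F}{\partial y}=\frac{h_1}{\alpha}+\frac{h_2}{\beta}-\frac{2m^2}{y\,m_+m_-}\geq0,\qquad (1-y)\Delta=0 .
\end{equation}
We first show that $q_2>0$ and $q_4>0$. Keeping $y$ fixed, regard $\Delta$ as a function of $v$. It is strictly decreasing on the half-line where $\beta>0$. Let $v_2=m_2-hh_2y^2/m$ and $v_4=m_1-hh_1y^2/m$ be the values of $v$ at which $q_2$ and $q_4$ vanish, and let $z=Hhy^2/m^2$. Substitution gives
\begin{align*}
\Delta(v_2)&=\frac{m^3(z-1)}{y\,m_+m_-(m+h_2y)}, & \beta(v_2)&=\frac{m_-h_2y}{m},\\
\Delta(v_4)&=\frac{m^3(z+1)}{y\,m_+m_-(h_1y-m)}, & \beta(v_4)&=\frac{m_-(h_1y-m)}{m},\\
\Delta(v_0)&=\frac{2m^4(1-z^2)}{y\,m_+m_-(H^2y^2-m^2)}, & \beta(v_0)&=\frac{h_2(Hy-m)}{H},
\end{align*}
each formula for $\Delta$ being valid when the corresponding $\beta$ is positive. If $|z|\geq1$, then $Hy>m$ because $H>|h|$, so $\Delta(v_0)\leq0$. Hence $|z|\geq1$ and $v>v_0$ together contradict \eqref{foc}.

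Suppose $q_2\leq0$, that is, $v\geq v_2$. As $v<m_2$, this forces $h>0$, so $q_2(1)\leq q_2\leq0$. We are not in case (ii), so $v>v_0$, and therefore $z<1$. But then $\Delta(v)\leq\Delta(v_2)<0$, contradicting \eqref{foc}.

Suppose $q_4\leq0$, that is, $v\leq v_4$, so that $\beta(v_4)>0$. If $z>-1$, then $\Delta(v)\geq\Delta(v_4)>0$, so $y=1$. Also $v\leq v_4<v_0$, because $v_0-v_4=mh_1(1+z)/H$. This is case (i), which is excluded. If $z\leq-1$, then $h<0$ and $q_4(1)\leq q_4\leq0$. We are not in case (i), so $v>v_0$, again a contradiction. Thus $q_2,q_4>0$.

Now put $\kappa=m_+/m_-$ and $\mu=yN/m_-$. Expanding the definitions, one finds
\[
\alpha-\beta=m_-,\qquad W_4-W_2=m_+,\qquad m_+\beta+m_-(W_4-v)=2yN,
\]
\[
q_2=yN-m_+\beta,\qquad q_4=m_+\alpha-yN,\qquad h_1q_2+h_2q_4=mN .
\]
The first line gives $2\mu+v-W_4=\kappa\beta$ and $2\mu+v-W_2=\kappa\alpha$. Since $\mu^2\tau=\kappa\alpha\beta$, both inequalities of \eqref{cert} are equalities. Let $p^*$ be the normalization of the positive vector
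\begin{equation}\label{opt}
(q_1,q_2,q_3,q_4)\coloneqq\Big(\frac{\kappa\beta}{\alpha}\,q_4,\ \ q_2,\ \ \frac{\kappa\alpha}{\beta}\,q_2,\ \ q_4\Big).
\end{equation}
We have $\alpha q_2+\beta q_4=yNm_-$, and hence
\[
\sqrt\tau\,G(q)=\frac{\kappa}{\mu}(\alpha q_2+\beta q_4)=m_+m_-=q_2+q_4 .
\]
Both steps of \eqref{chain} are equalities at $p^*$, so $W\cdot p^*=v$. Next, $q_1+\kappa q_2=yNm_+/\alpha$ and $q_3+\kappa q_4=yNm_+/\beta$. Since $\kappa+1=2m/m_-$, this gives
\[
\tfrac12\big(f_C(q)-f_D(q)\big)=h_1(q_1-q_2)+h_2(q_3-q_4)=yNm_+\Delta .
\]
By \eqref{foc}, either $y<1$ and $f_C(p^*)=f_D(p^*)=v$, or $y=1$ and $f_C(p^*)\geq f_D(p^*)=v$. This proves \eqref{primal}.

Still in case (iii), let $p$ be any optimal profile at $\tan^2\gamma=\tau$. Then $W\cdot p\geq v$, so \eqref{chain} holds with equality and its last expression vanishes. This forces $p_1=\kappa\beta p_4/\alpha$, $p_3=\kappa\alpha p_2/\beta$ and $q_4p_2=q_2p_4$, so $p=p^*$. But $\tau p_1^*/p_4^*=(m_+\beta/(yN))^2<1$ because $q_2>0$, and this violates \eqref{unitary}. So no mixture of unitary moves is optimal.

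It remains to show that $\tau(V(\gamma))=\tan^2\gamma$ for every $\gamma\in(0,\pi/2)$. For small $\delta>0$ the vector $(0,\delta,1-2\delta,\delta)$ satisfies \eqref{body} and guarantees more than $P$, so $V>P$. The average of $f_C$ and $f_D$ is $m_1(p_1+p_2)+m_2(p_3+p_4)$. So $V\geq m_2$ would force $p_1=p_2=0$, then $p_4=0$ by \eqref{body}, and then $f_D=P<m_2$, a contradiction. Thus the above applies to $v=V(\gamma)$, and Bob's coin shows that $\tan^2\gamma\geq\tau(v)$. If this inequality were strict, $p^*$ would satisfy \eqref{body} strictly. We could then mix into $p^*$ a small amount of $(0,0,\frac12,\frac12)$, for which $f_C=f_D=m_2$, and guarantee more than $V(\gamma)$. This is impossible. \hfill$\square$

\medskip
The set \eqref{body} grows with $\gamma$, and by the Theorem $V$ maps $(0,\pi/2)$ bijectively onto $(P,m_2)$. So $V$ is continuous and strictly increasing: whatever the pay-offs, there is no entanglement threshold. Note also that case (iii) used only \eqref{foc}, so any $y\in(y_0,1]$ satisfying \eqref{foc} computes $\tau(v)$.

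For the standard pay-offs, case (i) would require $v\leq1$ and case (ii) would require $7/3\leq v\leq15/7$, so neither occurs. Hence {\em $V(\gamma)>V_u(\gamma)$ for all $0<\gamma<\pi/2$}, and $V(\gamma)$ is the solution $v\in(1,3)$ of
\[
\tan^2\gamma=\max_{(3-v)/2\leq y\leq1}\frac{(9-y^2)(2v-3+3y)(v-3+2y)}{2y^2(v+3)^2}.
\]
At $y=1$ we have $\Delta=\frac{3}{2v}+\frac{2}{v-1}-\frac94$, which is nonnegative for $v\leq(23+\sqrt{313})/18$. In this range, which corresponds to $x\leq0.4517\ldots$, the equation reads $\tan^2\gamma=8v(v-1)/(v+3)^2$, that is,
\[
V=\frac{4-x+4\sqrt{(1-x)(1+5x)}}{8-9x}.
\]
For example, at $x=1/3$ the profile $(8,6,27,9)/50$ guarantees $V=9/5$, whereas $V_u=5/3$.

\medskip
We now derive \eqref{lead}. The lead divided by $T-S$ is Alice's pay-off in the game with pay-offs $(1,0,0,-1)$, to which the Theorem applies. There $m=1$, $h=0$, $N=\frac12$ and $v_0=0$, so only case (iii) occurs, and for $0<v<\frac12$
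\[
F(v,y)=1+\frac{4v}{y}-\frac{1-4v^2}{y^2}.
\]
This is a concave quadratic in $1/y$ with its peak at $1/y=2v/(1-4v^2)$. If $2v\leq(\sqrt5-1)/2$, the maximum is at $y=1$ and $\tau(v)=(1+2v)^2-1$. Otherwise it is at the peak and $\tau(v)=1/(1-4v^2)$. Solving $\tau(v)=\tan^2\gamma$ gives \eqref{lead}.

In the first range of \eqref{lead} an optimal move is particularly simple. With $\eta=\sec\gamma-1$, take
\[
\hat K_1=\begin{pmatrix}\eta&0\\0&-1\end{pmatrix},\qquad
\hat K_2=\begin{pmatrix}0&0\\ \sqrt{1-\eta^2}&0\end{pmatrix}.
\]
This is amplitude damping towards $|D\rangle$ followed by a phase flip, and it can be checked without the Theorem. It is flat, and by \eqref{profile} its profile is
\[
\tfrac14\big(\eta^2,\ \ (1-\eta^2)(1-k^2),\ \ (1-\eta^2)(1+k)^2,\ \ \eta(\eta+2)\big).
\]
Therefore, against every rotation,
\[
\$_A-\$_B=(T-S)\Big(\frac{\sec\gamma-1}{2}+\frac{k^2+k-1}{k}\,\cos^2\frac\theta2\Big),
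\]
and $k^2+k-1\geq0$ precisely in that range. The usefulness of local damping has a precedent in teleportation, whose fidelity it can raise \cite{Badziag}.

\medskip
Finally, consider the iterated game with a fresh pair $\hat J|CC\rangle$ in each round and $0<\gamma<\pi/2$. Bob may choose his classical strategy as any function of the past, as in {\em tit-for-tat}. If Alice always plays the flat move that is optimal for \eqref{lead}, her expected lead in each round, conditional on the past, is at least $L(\gamma)$. By the strong law of large numbers for bounded martingale differences, the limit inferior of her average lead is almost surely at least $L(\gamma)>0$.

Conversely, let Bob toss the coin from the proof of the Theorem independently in each round. Any memory that Alice keeps, even a quantum one, is uncorrelated with the fresh pair. Conditionally on the past she therefore applies a completely positive trace-preserving map to her new qubit, and her expected lead is at most $L(\gamma)$. So $L(\gamma)$ is exactly the long-run lead she can enforce. The same argument shows that $V(\gamma)$ is exactly the long-run pay-off she can enforce.

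In conclusion, Alice has a move that outscores every classical strategy, in one round or in many, at every nonzero degree of entanglement. When Bob may use all real rotations this move cannot be a single unitary, and for $\gamma\leq\pi/4$ it cannot be a mixture of unitaries either.

\end{document}
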